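\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Metric removability of totally disconnected sets]{An elementary proof of metric removability for totally disconnected sets of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A78; Secondary 51F99, 54D05}
\keywords{Intrinsic metric, removable set, totally disconnected set, Hausdorff measure}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kalmykov, Kovalev and Rajala: a closed totally disconnected subset of $\mathbb R^n$ with finite $(n-1)$-dimensional Hausdorff measure can be avoided by curves of almost minimal length. The curves come from one covering by cubes and a parity count on a rectangular grid. The proof uses no slicing theorem, no estimate for Painlev\'e length, and no separation theorem of plane topology.
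\end{abstract}

\maketitle

\section{Introduction}

Deleting a set from Euclidean space may force curves to make long detours, even if the set is totally disconnected~\cite{HakobyanHerron}. This note concerns the sets whose deletion costs no length at all. Kalmykov, Kovalev and Rajala~\cite{KKR} gave them the following name.

\begin{definition}\label{defRemovable}
A set $E\subset\mathbb R^n$ is \emph{metrically removable} if for all $a,b\in\mathbb R^n$ and $\epsilon>0$ there is a curve from $a$ to $b$, of length at most $|a-b|+\epsilon$, that contains no point of $E\setminus\{a,b\}$.
\end{definition}

Hakobyan and Herron~\cite{HakobyanHerron} asked whether the complement of a totally disconnected compact set of finite $\mathcal H^{n-1}$ measure is quasiconvex, meaning that any two of its points are joined in it by a curve of length comparable to their distance. The main result of~\cite{KKR} settled this in a stronger form.

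\begin{theorem}[{\cite[Theorem~1.3]{KKR}}]\label{main}
Let $n\ge2$. Every closed totally disconnected set $E\subset\mathbb R^n$ with $\mathcal H^{n-1}(E)<\infty$ is metrically removable.
\end{theorem}

The proof in~\cite{KKR} applies a slicing theorem~\cite[Theorem~10.10]{Mattila} twice, to find a plane that meets $E$ in a set of finite length and then a line that meets $E$ in a finite set. Each point of this finite set is bypassed inside a small disk $D$. The bypass comes from the inequality
\begin{equation}\label{oldestimate}
\rho_\Omega(a,b)\le|a-b|+\frac{\pi}{2}\,\mathcal H^1(\partial\Omega)
\end{equation}
for the intrinsic metric of a plane domain, which is deduced from a bound on Painlev\'e length~\cite[p.~25]{Dudziak} by repeated surgery along Jordan curves. To use~\eqref{oldestimate} with $\Omega=D\setminus E$, one must also know that a closed totally disconnected set cannot separate a disk. Lu\v{c}i\'c, Pasqualetto and Rajala~\cite{LPR} later found the sharp form of~\eqref{oldestimate}, with Theorem~\ref{main} as an ingredient, and the theorem is applied to fractal percolation in~\cite[Remark~1.4]{LRST}. We know of no earlier proof other than the original one.

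Our proof dispenses with all of these tools. The main observation is that a curve running near a segment has to deal only with a compact, relatively open piece $K$ of $E$, and that this piece can be taken to have small measure. Since $K$ is at positive distance from the rest of $E$, the boundary of a fine covering of $K$ by cubes misses \emph{all} of $E$. One pass along that boundary removes every intersection with the segment, so it does not matter how many there are. A parity count shows that the pass arrives at the far end. In particular, we never need to know beforehand that the endpoints can be joined.

We retain two ideas of~\cite{KKR}: working in a nearby two-dimensional plane, and following the boundary of a neighborhood of the obstacle. The treatment of endpoints in \S\ref{secCriterion} is also theirs, and is included for completeness. The parity count is a square-grid version of the classical argument that the game of Hex cannot end in a draw; see Gale~\cite{Gale}. The averaging in~\eqref{average} is the computation behind Eilenberg's inequality~\cite[Theorem~7.7]{Mattila}, needed here only for finitely many cubes.

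Section~\ref{secNotation} fixes notation and states the one textbook fact that we quote. Theorem~\ref{main} is proved in sections~\ref{secCriterion} and~\ref{secCurves}, and section~\ref{secRemarks} comments on its hypotheses.

\section{Notation and definitions}\label{secNotation}

Throughout, $n\ge2$ and $E^c=\mathbb R^n\setminus E$. The segment with endpoints $a,b$ is $[a,b]$. For $a,b\in A\subset\mathbb R^n$, the \emph{intrinsic distance} $\rho_A(a,b)\in[0,\infty]$ is the infimal length of a curve in $A$ from $a$ to $b$. All cubes and squares are open and have sides parallel to the coordinate axes.

Hausdorff measure carries no normalizing constant. Thus, if $\mathcal H^{n-1}(A)<\eta$, then for every $\delta>0$ the set $A$ is covered by countably many sets $A_i$ with $\diam A_i<\delta$ and $\sum(\diam A_i)^{n-1}<\eta$. Each $A_i$ fits in a cube of any side greater than $\diam A_i$. Hence $A$ is also covered by cubes with sides $s_i<\delta$ such that $\sum s_i^{n-1}<\eta$.

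A space is \emph{totally disconnected} if none of its connected subsets has more than one point. This hypothesis will enter through the following standard fact.

\begin{proposition}[{\cite[Theorem~29.7]{Willard}}]\label{clopen}
In a totally disconnected, locally compact Hausdorff space, the sets that are both open and closed form a base of the topology.
\end{proposition}

\section{A criterion for metric removability}\label{secCriterion}

As in~\cite[Lemma~3.1]{KKR}, it is enough to join points that lie outside of $E$.

\begin{lemma}\label{endpoints}
If $E^c$ is dense in $\mathbb R^n$ and $\rho_{E^c}(p,q)=|p-q|$ for all $p,q\in E^c$, then $E$ is metrically removable.
\end{lemma}

\begin{proof}
Let $a,b\in\mathbb R^n$ and $\epsilon>0$. For $k\in\mathbb Z$ choose $p_k\in E^c$ within distance $2^{-|k|}\epsilon$ of $a$ if $k\le0$, and of $b$ if $k>0$. Join $p_k$ to $p_{k+1}$ in $E^c$ by a curve of length at most $|p_k-p_{k+1}|+2^{-|k|}\epsilon$. These lengths add up to at most $|a-b|+9\epsilon$. The curves shrink to $a$ as $k\to-\infty$ and to $b$ as $k\to\infty$, so together with these two points they form a curve from $a$ to $b$ that avoids $E\setminus\{a,b\}$.
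\end{proof}

\section{Construction of short curves}\label{secCurves}

We begin with an obstacle made of finitely many squares. They may overlap in any way, and there may be none.

\begin{lemma}\label{squares}
Let $L>0$, and let $U\subset\mathbb R^2$ be a finite union of squares with sides $s_i$, all contained in the strip $0<x<L$. Then $p=(0,0)$ and $q=(L,0)$ are joined in $([p,q]\setminus U)\cup\partial U$ by a curve of length at most $L+4\sum s_i$.
\end{lemma}

\begin{proof}
Draw the $x$-axis, the lines $x=0$ and $x=L$, and all lines that contain a side of one of the squares. Each open cell of the resulting grid is contained in $U$ or disjoint from it. Color a cell black if it lies in $U$ or below the axis, and white otherwise. Call an edge of the grid \emph{mixed} if its two adjacent cells have different colors.

An even number of mixed edges meet at each vertex, since the color changes an even number of times around it. The unbounded cells miss $U$, so the only unbounded mixed edges are the two rays of the axis that issue from $p$ and $q$. Therefore $p$ and $q$ are the only vertices of odd degree in the finite graph of bounded mixed edges. The degrees in each component of a finite graph have even sum. Hence this graph contains a simple path from $p$ to $q$.

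Every edge of the path borders a white cell, and so misses the open set $U$. If the edge lies on the axis, it is in $[p,q]\setminus U$. If not, both adjacent cells are above the axis; then the black one lies in $U$, and the edge is in $\partial U$. Finally, the path is simple and is covered by $[p,q]$ and the sides of the squares, which gives the bound on its length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being totally disconnected, $E$ contains no ball. By Lemma~\ref{endpoints} it suffices to prove that
\begin{equation}\label{goal}
\rho_{E^c}(a,b)\le|a-b|+6\epsilon
\end{equation}
for distinct $a,b\in E^c$ and $0<\epsilon<\dist(\{a,b\},E)$. Choose orthonormal coordinates $(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which $a=(0,0,0)$ and $b=(L,0,0)$ with $L>0$. Put $r=\epsilon/n$ and $Z=[0,r]^{n-2}$. When $n=2$, the set $Z=\mathbb R^0$ is a single point of measure $1$.

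\smallskip
\emph{Step 1: a piece of small measure.}
The interval $(0,r)$ contains arbitrarily many disjoint open intervals. Since $\mathcal H^{n-1}(E)<\infty$, we can choose one, say $I$, such that
\begin{equation}\label{slab}
\mathcal H^{n-1}(E\cap W)<\epsilon r^{n-2},\qquad\text{where } W=(0,L)\times I\times\mathbb R^{n-2}.
\end{equation}
Fix $t\in I$ and let $R=[0,L]\times\{t\}\times Z$. The points of $R$ with $x=0$ or $x=L$ are within distance $\epsilon$ of $a$ or $b$, so they are not in $E$. Thus the compact set $E\cap R$ lies in the open set $W$. By Proposition~\ref{clopen}, it is covered by finitely many bounded subsets of $E\cap W$ that are open and closed in $E$. Their union $K$ is compact, $E\setminus K$ is closed, and
\[
E\cap R\subset K\subset E\cap W.
\]

\smallskip
\emph{Step 2: a covering by cubes.}
The set $K$ is at positive distance from the closed set $(E\setminus K)\cup W^c$. By~\eqref{slab} and compactness, we can cover $K$ by finitely many cubes $Q_i$, each meeting $K$, whose sides satisfy $\sum s_i^{n-1}<\epsilon r^{n-2}$ and are so small that every $\overline{Q_i}$ misses $(E\setminus K)\cup W^c$. Let $U=\bigcup Q_i$. Then $U\subset W$, and every point of $E$ in $R\cup\overline U$ belongs to $K$, hence to $U$. In other words,
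\begin{equation}\label{free}
(R\setminus U)\cup\partial U\subset E^c.
\end{equation}

\smallskip
\emph{Step 3: the curve.}
Let $\sigma(z)$ be the sum of the sides $s_i$ of those cubes that meet the plane $P_z=\mathbb R^2\times\{z\}$. The cube $Q_i$ meets $P_z$ for a set of $z$ of measure $s_i^{n-2}$, so
\begin{equation}\label{average}
\int_Z\sigma(z)\,dz\le\sum s_i^{n-1}<\epsilon r^{n-2}.
\end{equation}
As $Z$ has measure $r^{n-2}$, there is $z\in Z$ with $\sigma(z)<\epsilon$. Put $p=(0,t,z)$ and $q=(L,t,z)$. The section $U\cap P_z$ is a finite union of squares in the strip $0<x<L$, and their sides add up to $\sigma(z)$. Lemma~\ref{squares}, applied in $P_z$ with origin at $p$, gives a curve from $p$ to $q$ of length at most $L+4\epsilon$. This curve avoids $E$ by~\eqref{free}, because $[p,q]\subset R$ and the boundary of $U\cap P_z$ in $P_z$ is part of $\partial U$. The segments $[a,p]$ and $[q,b]$ are shorter than $\epsilon$, so they avoid $E$ too. Adding them to the curve proves~\eqref{goal}.
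\end{proof}

\section{Remarks and questions}\label{secRemarks}

The finiteness of $\mathcal H^{n-1}(E)$ was used only for the pigeonhole choice~\eqref{slab}. Replacing the factor $\mathbb R^{n-2}$ in $W$ by $(-r,2r)^{n-2}$, one obtains the theorem for sets of locally finite measure with no other change. It would not be enough to assume that $E$ has Hausdorff dimension $n-1$, as the examples in~\cite{HakobyanHerron} show.

The path in Lemma~\ref{squares} may turn at right angles and run backward, and we control its length but not its direction. Some loss of this kind is unavoidable. By~\cite[\S6]{KKR}, there is a planar set satisfying the hypotheses of Theorem~\ref{main} that cannot always be avoided by graphs with small Lipschitz constant.

Total disconnectedness served only to make $E^c$ dense and to produce the piece $K$. The construction of $K$ also relies on $E$ being closed, and we do not know whether the theorem itself does.

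\begin{question}
Let $E\subset\mathbb R^n$ be a totally disconnected Borel set with $\mathcal H^{n-1}(E)<\infty$. Must $E$ be metrically removable?
\end{question}

\begin{thebibliography}{9}

\bibitem{Dudziak}
J.~J. Dudziak, \emph{Vitushkin's conjecture for removable sets}, Universitext, Springer, New York, 2010.

\bibitem{Gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), no.~10, 818--827.

\bibitem{HakobyanHerron}
H.~Hakobyan and D.~A. Herron, \emph{Euclidean quasiconvexity}, Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), no.~1, 205--230.

\bibitem{KKR}
S.~Kalmykov, L.~V. Kovalev, and T.~Rajala, \emph{Removable sets for intrinsic metric and for holomorphic functions}, J. Anal. Math. \textbf{139} (2019), 751--772; arXiv:1707.07363.

\bibitem{LRST}
G.~Leobacher, T.~Rajala, A.~Steinicke, and J.~Thuswaldner, \emph{Measure and dimension theory of permeable sets and its applications to fractals}, arXiv:2410.17254.

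\bibitem{LPR}
D.~Lu\v{c}i\'c, E.~Pasqualetto, and T.~Rajala, \emph{Sharp estimate on the inner distance in planar domains}, Ark. Mat. \textbf{58} (2020), no.~1, 133--159.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Studies in Advanced Mathematics, vol.~44, Cambridge University Press, Cambridge, 1995.

\bibitem{Willard}
S.~Willard, \emph{General topology}, Addison-Wesley, Reading, MA, 1970.

\end{thebibliography}

\end{document}
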